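# Non-Commuting Vector Deformations of $\mathcal N=4$ Super-Yang-Mills Theory, Curved Twists, and Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** $\mathcal N=4$ Super-Yang-Mills theory has two dimension-5 vector operators in the adjoint of the R-symmetry group. Their couplings form eight $so(6)$ matrices. Dipole theories and their gravitational duals require these matrices to commute. We remove this restriction: for arbitrary values of all 120 couplings we construct an exact solution of type IIB supergravity in an infrared throat. One non-commuting family is given in closed form at all radii. We then show that a deformation by the first operator alone can preserve $\mathcal N=1$ supersymmetry if and only if its matrices commute and lie in $su(3)$. Non-commuting matrices can still preserve two supercharges, and with both operators they can preserve four. The construction extends to the $(2,0)$ theory.

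## 1 Introduction

Let us add to the action of $\mathcal N=4$ Super-Yang-Mills theory (SYM) the term

$$
\int d^4x\,\big(L^\mu_{ab}\,\mathcal O^{ab}_\mu+\tilde L^\mu_{ab}\,\tilde{\mathcal O}^{ab}_\mu\big),\qquad \mu=0,\dots,3,\quad a,b=1,\dots,6. \tag{1}
$$

Here $\mathcal O_\mu^{ab}\sim{\rm tr}\{F_\mu{}^\nu\phi^{[a}D_\nu\phi^{b]}\}+\cdots$, and $\tilde{\mathcal O}$ is its magnetic dual. Both have dimension 5 and belong to the $\mathbf{15}$ of $SU(4)$. The couplings $L_\mu,\tilde L_\mu$ are real antisymmetric matrices.

Dasgupta, Ganor and Rajesh [1] studied the case where $\tilde L=0$ and $L_\mu$ is a vector times one generator preserving $\mathcal N=2$ supersymmetry. They argued that the dipole theory of [2] completes this deformation and lives on D3-branes in a background with flux, and they proposed a gravitational dual. Exact duals for commuting $L_\mu$ were found in [3], and lightlike and S-dual versions in [4]. These are now understood as TsT transformations [5], or as Yang–Baxter deformations with $r$-matrix $P^\mu\wedge L_\mu$ [6]. Along a single null direction the equations become linear, and any pair $L_+,\tilde L_+$ is allowed [7].

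To our knowledge, all earlier constructions, including the recent treatments [8], have $[L_\mu,L_\nu]=0$. This is the classical Yang–Baxter equation for $P^\mu\wedge L_\mu$, and within the Yang–Baxter ansatz the supergravity equations impose it at second order [9]. It is natural to ask whether the condition belongs to the deformation (1) or only to the ansatz. We will establish the following.

- **(A)** Every choice of $L_\mu,\tilde L_\mu$ is realized by an exact, analytic solution of type IIB supergravity in a throat that approaches $AdS_5\times S^5$ in the infrared.
- **(B)** There is a closed-form solution, smooth at all radii, with $[L_1,L_+]\neq0$.
- **(C)** For $\tilde L=0$, some solution preserves $\mathcal N=1$ supersymmetry if and only if the $L_\mu$ commute and lie in an $su(3)$ subalgebra. Necessity is proved without an ansatz.
- **(D)** For $\tilde L=0$ and $L_0=0$, the chiral supercharge with $\{Q,Q^\dagger\}\propto P_0\pm P_3$ can be preserved if and only if all $L_i$ lie in the $su(3)$ that fixes it and $L_3$ commutes with $L_1,L_2$. The commutator $[L_1,L_2]$ is unrestricted.
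- **(E)** Any pair $L_1,\tilde L_1\in su(3)$ along one spacelike direction can preserve $\mathcal N=1$ supersymmetry, even if $[L_1,\tilde L_1]\neq0$.

These are statements in classical supergravity, so they concern large $N$ and strong coupling. Apart from (B), the non-commuting solutions are constructed up to a finite radius. We make no claim about their stability, or about a Lagrangian for their ultraviolet region.

Section 2 reviews dipole theories and states the problem. Section 3 reduces it to finding a curved version of the flat twist used in [3]. Sections 4 and 5 prove (A) and (B). Section 6 derives the obstruction to supersymmetry, and section 7 constructs the supersymmetric solutions. Section 8 treats the $(2,0)$ theory.

## 2 Dipole theories

When $\tilde L=0$ and the $L_\mu$ commute, the SYM fields can be chosen as simultaneous eigenvectors. The eigenvalues assign a dipole vector to each field, and these vectors shift the arguments in every product [2,3]. The gravitational dual comes from flat space, by T-duality along the screw motions

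$$
K_\mu=\partial_\mu+(L_\mu Y)\cdot\partial_Y,\qquad Y\in\mathbf R^6 .
$$

Both constructions fail for non-commuting $L_\mu$. There is no common eigenbasis, and the $K_\mu$ do not commute.

The first-order problem makes sense for any couplings. We set $2\pi\alpha'=1$, absorb $g_s$ into the RR fields, and write $AdS_5\times S^5$ as

$$
ds^2=Z_0^{-1/2}\eta_{\mu\nu}dx^\mu dx^\nu+Z_0^{1/2}dy^ady^a,\qquad Z_0=R^4/r^4,\quad r=|y| .
$$

For $L\in so(6)$, define the one-form $\alpha(L)=(Ly)\cdot dy$. Up to normalization, the modes dual to (1) are [1,3,4]

$$
B^{(1)}=dx^\mu\wedge\alpha(L_\mu),\qquad C_2^{(1)}=dx^\mu\wedge\alpha(\tilde L_\mu). \tag{2}
$$

We measure all tensors and derivatives in the $AdS_5\times S^5$ metric. The fields (2) are then of order $r$, as required for dimension 5.

A **completion** of $(L,\tilde L)$ is a solution of the full IIB equations on $\mathbf R^{1,3}\times\{0<r<r_0\}$ that is invariant under translations of $x$ and has the following behavior as $r\to0$, for some $0<\delta\le1$:

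1. $H-dB^{(1)}$ and $F_3-dC_2^{(1)}$ are $O(r^{1+\delta})$.
2. The metric, the dilaton, their first derivatives, $F_1$ and $F_5$ differ from their $AdS_5\times S^5$ values by $O(r^{1+\delta})$.

Thus (1) is the only deformation of dimension 5 or less. Operators of higher dimension are left free.

## 3 Branes on curved twists

We replace the flat space of section 2 by a curved one. A **seed** is an analytic Lorentzian metric

$$
d\hat s^2=G^{\mu\nu}(y)\,\theta_\mu\theta_\nu+g_{ab}(y)\,dy^ady^b,\qquad \theta_\mu=d\tilde x_\mu+A_{\mu a}(y)\,dy^a, \tag{3}
$$

together with a five-form $\hat F$ independent of $\tilde x$, such that

$$
d\hat F=0,\qquad \hat F=*\hat F,\qquad \hat R_{MN}=-\tfrac1{96}\hat F_{MPQRS}\hat F_N{}^{PQRS}. \tag{4}
$$

For $\hat F=0$ this is a Ricci-flat metric with four commuting Killing vectors.

Let $M=G^{-1}$ and $V=|\det G|^{1/2}$. Let $Z(y)>0$ be harmonic on the seed, so that $\nabla^a(V\nabla_aZ)=0$ in the metric $g$. *The following string-frame fields solve the type IIB equations:*

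$$
\begin{aligned}
ds^2&=Z^{-1/2}M_{\mu\nu}dx^\mu dx^\nu+Z^{1/2}g_{ab}dy^ady^b,\qquad e^{2\phi}=|\det M|,\\
B&=dx^\mu\wedge A_\mu,\qquad\quad \sum_nF_n=(1+*)\,dZ^{-1}\wedge d^4x+\mathcal T(\hat F).
\end{aligned} \tag{5}
$$

The map $\mathcal T$ replaces $\theta_{\mu_1}\wedge\dots\wedge\theta_{\mu_k}$ by $\iota_{\mu_1}\cdots\iota_{\mu_k}d^4x$, with the usual signs of T-duality. These signs will not matter.

To see this, we use Hull's result [10] that T-duality along one timelike and three spacelike directions maps solutions of IIB\* supergravity to solutions of IIB. The IIB\* theory is IIB with the signs of the RR kinetic terms reversed. It serves here only as a way to generate solutions. With vanishing three-forms, its Einstein-frame equations are $d\hat F=0$, $\hat F=*\hat F$ and

$$
\hat R_{MN}=\tfrac12\partial_M\hat\phi\,\partial_N\hat\phi-\tfrac12e^{2\hat\phi}\partial_MC\,\partial_NC-\tfrac1{96}\hat F_{MPQRS}\hat F_N{}^{PQRS},
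$$

$$
\hat\nabla^M(e^{2\hat\phi}\partial_MC)=0,\qquad \hat\Box\hat\phi=-e^{2\hat\phi}(\partial C)^2 .
$$

Take the D-instanton profile $e^{\hat\phi}=Z$, $C=Z^{-1}$ [11]. The two scalar terms in the Einstein equation cancel, and both scalar equations reduce to $\hat\Box Z=0$. What remains is (4).

The string-frame metric is $Z^{1/2}d\hat s^2$. T-duality inverts the block $Z^{1/2}G$, turns $A_\mu$ into $B$, and gives $e^{2\phi}=Z^2/|\det(Z^{1/2}G)|$. It acts on the RR fields by $\mathcal T$, and $dC$ becomes the D3-brane flux. This is (5).

Now suppose that near $y=0$

$$
G=\eta+O(y^2),\quad g=\delta+O(y^2),\quad dA_\mu=d\alpha(L_\mu)+O(y),\quad \hat F=\hat F_0+O(y). \tag{6}
$$

Here $\hat F_0$ is the constant self-dual form

$$
\hat F_0=\pm(1+*)\big(\iota_{\partial/\partial\tilde x_\mu}d^4\tilde x\wedge d\alpha(\tilde L_\mu)\big),
$$

with the sign fixed so that the three-form part of $\mathcal T(\hat F_0)$ is $dC_2^{(1)}$.

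The first three conditions in (6) have a geometric meaning. Put $K_\mu=\eta_{\mu\nu}\partial/\partial\tilde x_\nu$. The conditions say that the $K_\mu$ are orthonormal at $y=0$, and that $\nabla K_\mu$ there equals $L_\mu$ on the normal space and vanishes along the orbit. Conversely, these properties give the three conditions in normal coordinates on the space of orbits.

*A seed satisfying (6) gives a completion of $(L,\tilde L)$.* We take for $Z$ Hadamard's fundamental solution [12]. For an analytic elliptic operator of this form in six dimensions, it exists near $y=0$ and reads

$$
Z=R^4\big(U_1D^{-2}+U_2\log D\big). \tag{7}
$$

Here $D$ is the squared geodesic distance from $y=0$, and $U_1,U_2$ are analytic. In normal coordinates, $U_1=V^{-1/2}(\det g)^{-1/4}+O(D)$. By (6), $Z=Z_0(1+O(r^2))$, and this estimate can be differentiated.

The metric, dilaton and D3-brane flux in (5) therefore differ from $AdS_5\times S^5$ by $O(r^2)$. All other deviations from (2) have coefficients $O(y)$ and are of the types

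$$
dy,\qquad dx\wedge dy\wedge dy,\qquad dx\wedge dx\wedge dy\wedge dy\wedge dy .
$$

Since $|dx|\sim r^{-1}$ and $|dy|\sim r$, each is $O(r^2)$. So (5) is a completion with $\delta=1$.

Commuting Killing vectors satisfy $\hat R(K_\mu,K_\nu)=\pm[\nabla K_\mu,\nabla K_\nu]$. The commutators $[L_\mu,L_\nu]$ are thus components of the curvature of the seed. Flatness forces them to vanish, but the equations (4) do not, as we now show.

## 4 Completion of an arbitrary vector deformation

*For all $L_\mu,\tilde L_\mu$ there is a seed satisfying (6).* Together with section 3, this proves (A). We use the conformal method for the Einstein constraints [13] and two applications of the Cauchy–Kovalevskaya theorem. All unknowns are independent of $\tilde x$.

Put $s=y^6$, and let $\Sigma$ be the nine-dimensional surface $s=0$. We seek a solution of the form

$$
d\hat s^2=ds\,ds+q(s),\qquad \hat F=\mathcal F\pm ds\wedge *_q\mathcal F ,
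$$

where $q$ and $\mathcal F$ are tangent to the slices of constant $s$. The sign is the one that makes $\hat F$ self-dual.

The tangential Einstein equations give $\partial_s^2q$, and $d\hat F=0$ gives $\partial_s\mathcal F=\pm d_\Sigma *_q\mathcal F$. This is a Cauchy–Kovalevskaya system. With $\kappa=\frac12\partial_sq$, the remaining equations are the constraints

$$
d_\Sigma\mathcal F=0,\qquad {\rm div}_q\kappa-d\,{\rm tr}\,\kappa=j,\qquad R_q+|\kappa|^2-({\rm tr}\,\kappa)^2=j_0 . \tag{8}
$$

The sources $j,j_0$ are algebraic in $q$ and $\mathcal F$.

To solve (8), write the constant two-form $d\alpha(L_\mu)$ as $d(a_\mu+s\,b_\mu)$. Here $a_\mu$ and $b_\mu$ are one-forms in $y^1,\dots,y^5$, with linear and constant coefficients respectively. Define

$$
q_0=\eta^{\mu\nu}(d\tilde x_\mu+a_\mu)(d\tilde x_\nu+a_\nu)+\sum_{a=1}^5(dy^a)^2,\qquad T=\eta^{\mu\nu}\,b_\mu\,(d\tilde x_\nu+a_\nu).
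$$

The symmetric tensor $T$ is traceless, because $b_\mu$ is orthogonal to $d\tilde x_\nu+a_\nu$. Let $\mathcal F$ be the pull-back of $\hat F_0$ to $\Sigma$. It has constant coefficients, so it is closed. Set

$$
q=\psi^{4/7}q_0,\qquad \kappa=\psi^{-2}S,\qquad S=T+\mathbb LW,
$$

where $(\mathbb LW)_{IJ}=\nabla_IW_J+\nabla_JW_I-\frac29q_{0IJ}\nabla\!\cdot\!W$. The last two constraints become

$$
{\rm div}_0\,\mathbb LW=-{\rm div}_0T+\psi^{18/7}j,\qquad
\tfrac{32}{7}\Box_0\psi=R_0\psi+|S|_0^2\,\psi^{-25/7}-\psi^{11/7}j_0 . \tag{9}
$$

The right sides are analytic near $\psi=1$ and contain at most first derivatives of the unknowns. The covector $n=dy^5$ has unit norm. On it, the principal symbols of the left sides are $W\mapsto W+\frac79n(n\cdot W)$ and $\psi\mapsto\frac{32}7\psi$, which are invertible.

Hence (9) has an analytic solution with $\psi=1$, $W=0$ and vanishing normal derivatives on $y^5=0$. At the origin it has $d\psi=0$ and $\kappa=T$.

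We now evolve these data in $s$. The constraint $d_\Sigma\mathcal F=0$ is preserved because $\partial_s\mathcal F$ is exact. So $\hat F$ is closed and self-dual, and its stress tensor is conserved. The contracted Bianchi identity then gives a homogeneous linear Cauchy–Kovalevskaya system for the failure of the other two constraints. Its initial data vanish, so its solution vanishes. We have solved (4) near the origin.

At the origin $\hat F=\hat F_0$, and the metric agrees to first order with

$$
\eta^{\mu\nu}(d\tilde x_\mu+a_\mu+sb_\mu)(d\tilde x_\nu+a_\nu+sb_\nu)+dy^ady^a .
$$

This is (6), and (A) follows.

The seed does not depend on $R$. Multiplying all couplings by $\lambda$ just rescales it, and changes $r_0$ to $r_0/\lambda$. The solution is thus exact in the dimensionless products $Lr$ and $\tilde Lr$ over a finite range.

## 5 A solution in closed form

Let $J_1,J_2,J_3=J_1J_2$ be the quaternionic complex structures on $\mathbf R^4\subset\mathbf R^6$, extended by zero. Let $\rho$ be the radius in $\mathbf R^4$, and put $\sigma_i=\alpha(J_i)/\rho^2$. The metric of $\mathbf R^4$ is then $d\rho^2+\rho^2\sum\sigma_i^2$. We take

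$$
L_1=\ell J_3,\qquad L_+=mJ_1,\qquad [L_1,L_+]=2\ell m\,J_2,
$$

with all other couplings zero. *A completion, smooth for all $r>0$, is*

$$
\begin{aligned}
ds^2&=\frac{r^2}{R^2}\Big(2dx^+dx^--h\,(dx^+)^2+\frac{dx_1^2}{1+\ell^2\rho^2}+dx_2^2\Big)\\
&\quad+\frac{R^2}{r^2}\Big(d\rho^2+\rho^2\Big(\sigma_1^2+\sigma_2^2+\frac{\sigma_3^2}{1+\ell^2\rho^2}\Big)+dy_5^2+dy_6^2\Big),\\
B&=\frac{\ell\rho^2}{1+\ell^2\rho^2}\,dx^1\wedge\sigma_3+m\,k\;dx^+\wedge\sigma_1,\\
e^{2\phi}&=\frac1{1+\ell^2\rho^2},\qquad F_5=(1+*)\,dZ_0^{-1}\wedge d^4x,
\end{aligned} \tag{10}
$$

*where, in terms of modified Bessel functions,*

$$
k=\frac{2}{\ell^2}I_2(2\ell\rho),\qquad h=\frac{2m^2}{3\ell^2}\left(\frac{I_1(2\ell\rho)^2+2I_2(2\ell\rho)^2}{\ell^2\rho^2}-1\right). \tag{11}
$$

To derive it, take $\hat F=0$ and the pp-wave

$$
d\hat s^2=2\,d\tilde x_-(d\tilde x_++\mathcal A)+h\,d\tilde x_-^2+d\tilde x_1^2+d\tilde x_2^2+dY\cdot dY .
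$$

This is Ricci-flat when $\mathcal A$ solves the Maxwell equations in the flat transverse space and $\Delta h=\frac12(d\mathcal A)_{IJ}(d\mathcal A)^{IJ}$. Choose

$$
\mathcal A=m\,\frac{k(\rho)}{\rho^2}\,\big[(J_1\cos2\ell\tilde x_1+J_2\sin2\ell\tilde x_1)\,Y\big]\cdot dY .
$$

It is divergence-free, and its Cartesian components are harmonic when

$$
(\rho k')'=4\big(\rho^{-1}+\ell^2\rho\big)k .
$$

The regular solution with $k\simeq\rho^2$ is the one in (11). The equation for $h$ becomes

$$
\rho^{-3}(\rho^3h')'=m^2\Big(\frac{k'^2}{\rho^2}+\frac{4k^2}{\rho^4}+\frac{4\ell^2k^2}{\rho^2}\Big)=m^2\rho^{-3}(\rho kk')' .
$$

It is solved by $h'=m^2kk'/\rho^2$. The identities $(I_1/x)'=I_2/x$ and $(I_2/x)'=I_1/x-3I_2/x^2$ give

$$
\Big(\frac{I_1^2+2I_2^2}{x^2}\Big)'=\frac{6I_2I_2'}{x^2},
$$

which verifies (11).

Now substitute $Y=e^{\ell\tilde x_1J_3}y$. Then $\mathcal A=mk\sigma_1$, and $dY\cdot dY$ becomes $dy\cdot dy$ with $\sigma_3$ replaced by $\sigma_3+\ell\,d\tilde x_1$. Nothing depends on $\tilde x$. Completing the square in $d\tilde x_1$ puts the metric in the form (3), and it satisfies (6).

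On functions independent of $\tilde x_\pm$ the Laplacian is the flat one, so we may take $Z=Z_0$. Equation (5) then gives (10). Both $k/\rho^2$ and $h$ are entire functions of $\rho^2$, so the solution is smooth. This proves (B).

For $m=0$, (10) is the dual of the $\mathcal N=2$ dipole theory. For $\ell\to0$ we get $k=\rho^2$ and $h=m^2\rho^2$, which is the lightlike solution of [4].

## 6 The obstruction to supersymmetry

In this section the completion is arbitrary, and need not have the form (5). We follow the perturbative method of Graña and Polchinski [14], and rescale so that $R=1$.

We take complex combinations of Killing spinors, so the parameter $\varepsilon$ and its conjugate become independent spinors $\epsilon_+$ and $\epsilon_-$. The Einstein-frame equations, (2.1) and (2.2) of [14], have the form

$$
\gamma(P_\pm)\epsilon_\mp+c'_\pm\,\gamma(\mathcal G_\pm)\epsilon_\pm=0, \tag{12}
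$$

$$
\mathcal D^\pm_M\epsilon_\pm+c''_\pm\big(\gamma_M\gamma(\mathcal G_\pm)+2\gamma(\mathcal G_\pm)\gamma_M\big)\epsilon_\mp=0 . \tag{13}
$$

Here $\gamma(\cdot)$ denotes Clifford multiplication, and all constants are nonzero. The $P_\pm$ are the axio-dilaton one-form and its conjugate, and the $\mathcal G_\pm$ are the complex three-form and its conjugate. The derivative $\mathcal D^\pm$ includes the $U(1)$ connection and the five-form.

Define

$$
\Lambda^-_\mu=\Lambda_\mu=L_\mu+i\tilde L_\mu,\qquad \Lambda^+_\mu=L_\mu-i\tilde L_\mu,\qquad \hat\Lambda=\tfrac14\Lambda_{ab}\gamma^a\gamma^b ,
$$

so that $[\hat\Lambda,\gamma(w)]=\gamma(\Lambda w)$. Fixing the sign convention for $F_3$, we have $\gamma(\mathcal G_\pm)\propto r\,\gamma^\nu\hat\Lambda^\pm_\nu+O(r^{1+\delta})$.

Write $\epsilon_\pm=r^{1/2}e_\pm$. A chiral Poincaré supercharge $Q_{\zeta\chi}$ of $AdS_5\times S^5$ has

$$
e_+=\epsilon_0\equiv\zeta\otimes\chi,\qquad e_-=0 .
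$$

Here $\zeta$ and $\chi$ are nonzero commuting Weyl spinors in four and six dimensions, and $\zeta$ has four-dimensional chirality $\gamma_*=+1$.

A completion **preserves** $Q_{\zeta\chi}$ if it has a translation-invariant Killing spinor whose $e_\pm$ tend to these values as $r\to0$. It has $\mathcal N=1$ supersymmetry if this holds for one $\chi$ and all $\zeta$. Let $\omega^{\mu\nu}=\langle\zeta,\gamma^{\mu\nu}\zeta\rangle$, where $\langle\,,\rangle$ is the antisymmetric product of Weyl spinors.

*If a completion preserves $Q_{\zeta\chi}$, then*

$$
\hat\Lambda_\mu\chi=0,\qquad \gamma^\mu\zeta\otimes\hat\Lambda^+_\mu\chi=0,\qquad \gamma\big(\omega^{\mu\nu}[\Lambda_\mu,\Lambda_\nu]\,y\big)\chi=0\ \text{ for all }y. \tag{14}
$$

To prove this, choose a translation-invariant frame that differs from the standard one by $O(r^{1+\delta})$, together with its first derivatives. Using (2.11) and (2.12) of [14], the components of (13) are

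$$
\tfrac12\gamma_\mu\gamma_r(1\mp\gamma_*)e_\pm+c_\pm r\,(4\delta^\nu_\mu-\gamma_\mu\gamma^\nu)\hat\Lambda^\pm_\nu e_\mp=O(r^{1+\delta}), \tag{15}
$$

$$
\partial_ae_\pm+\frac1{2r}\gamma_r\gamma_a(1\mp\gamma_*)e_\pm+c_\pm\big(\gamma_a\gamma^\nu\hat\Lambda^\pm_\nu+2\gamma^\nu\hat\Lambda^\pm_\nu\gamma_a\big)e_\mp=O(r^\delta). \tag{16}
$$

The gamma matrices are now the flat ones, $\gamma_r=\gamma(y)/r$, and $c_\pm\ne0$.

Take the lower sign in (15) and project onto $\gamma_*=+1$. The first term drops out. Dividing by $r$ and letting $r\to0$ gives

$$
(4\delta_\mu^\nu-\gamma_\mu\gamma^\nu)\zeta\otimes\hat\Lambda_\nu\chi=0 .
$$

Multiply by $n^\mu\gamma(n)$, where $n$ is a complex null vector. This leaves $\gamma(n)\zeta\otimes n^\mu\hat\Lambda_\mu\chi=0$. The null vectors with $\gamma(n)\zeta\neq0$ span $\mathbf C^4$, so the first condition in (14) follows. The second is the order-$r$ part of (12) with the upper sign.

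Next, for either sign, project (15) onto the chirality of its first term:

$$
|(1\mp\gamma_*)e_\pm|\le{\rm const}\cdot r\,|(1\pm\gamma_*)e_\mp|+O(r^{1+\delta}).
$$

Together these two inequalities show that both $(1\mp\gamma_*)e_\pm$ are $O(r^{1+\delta})$. The second term in (16) is therefore $O(r^\delta)$.

It follows that $\partial_ae_\pm$ is bounded, so $e_+=\epsilon_0+O(r)$ and $e_-=O(r)$. We insert this in (16), use $\hat\Lambda_\nu\epsilon_0=0$, and integrate radially:

$$
e_+=\epsilon_0+O(r^{1+\delta}),\qquad e_-=-2c_-\,\gamma^\nu\gamma(\Lambda_\nu y)\,\epsilon_0+O(r^{1+\delta}).
$$

Finally, consider (12) with the lower sign. Translation invariance implies that $P_-$ has no $dx$ components, and $P_-=O(r^{1+\delta})$. Hence, for some constant $c\ne0$,

$$
\zeta\otimes P_{-a}\gamma^a\chi+c\,r\,\gamma^\mu\gamma^\nu\zeta\otimes\gamma(\Lambda_\mu\Lambda_\nu y)\chi=O(r^{2+\delta}).
$$

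Contract the first factor with $\langle\zeta,\cdot\rangle$. Since $\langle\zeta,\zeta\rangle=0$, this removes the unknown $P_-$ and the part symmetric in $\mu\nu$. What remains is homogeneous of degree two in $y$ and is $O(r^{2+\delta})$, so it vanishes. This is the last condition in (14).

Let $su(3)$ now denote the stabilizer of $\chi$. If $\tilde L=0$, the first condition in (14) says that $L_\mu\in su(3)$. For $\mathcal N=1$ supersymmetry with any $\tilde L$, the second condition holds for all $\zeta$. It gives $\hat\Lambda^+_\mu\chi=0$, so both $L_\mu$ and $\tilde L_\mu$ lie in $su(3)$.

In either case $\mathcal C=\omega^{\mu\nu}[\Lambda_\mu,\Lambda_\nu]$ belongs to $sl(3,\mathbf C)$ and preserves the splitting $\mathbf C^6=\mathbf 3\oplus\bar{\mathbf 3}$. The vectors that annihilate $\chi$ form one summand. By (14), $\mathcal C$ vanishes on the other summand, which is a faithful representation. Thus

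$$
\omega^{\mu\nu}[\Lambda_\mu,\Lambda_\nu]=0 . \tag{17}
$$

As $\zeta$ varies, $\omega$ spans the bivectors of one duality. So $\mathcal N=1$ supersymmetry requires the two-form $[\Lambda_\mu,\Lambda_\nu]$ to have a definite duality. For $\tilde L=0$ this two-form is real, and in Lorentzian signature it must then vanish.

Conversely, commuting $L_\mu\in su(3)$ give the $\mathcal N=1$ dipole backgrounds of [3]. Their supersymmetry follows from the T-duality rules for invariant Killing spinors [15]. These rules are algebraic, and extend to $L_0\neq0$ by analytic continuation. This proves (C).

For $\mathcal N=2$ the commuting $L_\mu$ lie in $su(2)$, so they are proportional to a single generator. The couplings studied in [1] are therefore the only $\mathcal N=2$ couplings of $\mathcal O_\mu$ alone.

Now let $\tilde L=0$, $L_0=0$, and let $\zeta$ be an eigenspinor of $\gamma^{12}$. Then $\omega\propto(\partial_0\pm\partial_3)\wedge(\partial_1\pm i\partial_2)$, and (17) reads $[L_3,L_1\pm iL_2]=0$. Its real and imaginary parts give the necessity in (D).

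## 7 Supersymmetric non-commuting deformations

The rest of (D), and (E), follow from one family of Calabi–Yau metrics.

*For any $L_1,L_2\in su(3)$ there is a Ricci-flat Kähler metric near the origin of $\mathbf C\times\mathbf C^3$ with two commuting Killing vectors $K_1,K_2$. They preserve the Kähler form and the holomorphic volume form. At the origin they are an orthonormal basis of the first factor, and $\nabla K_i=L_i$. The metric is also invariant under all elements of $SU(3)$ that commute with $L_1$ and $L_2$.*

Use coordinates $z=x+it$ and $w\in\mathbf C^3$. Put $\Xi=L_2-iL_1$, a traceless $3\times3$ matrix, and let $\xi$ be the real vector field that generates $w\mapsto e^{s\Xi}w$. Take

$$
K_1=\partial_x,\qquad K_2=\partial_t+\xi,\qquad \mathcal K=|z|^2+U(e^{-t\Xi}w).
$$

These vectors commute. They preserve $dz\wedge d^3w$ and the metric with Kähler potential $\mathcal K$.

The metric is Ricci-flat if its determinant is 1. By invariance it suffices to impose this at $t=0$, where it reads

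$$
\det\begin{pmatrix}1+\frac14\xi^2U&\frac i2\partial_{\bar b}\,\xi U\\ -\frac i2\partial_a\,\xi U&\partial_a\partial_{\bar b}U\end{pmatrix}=1 . \tag{18}
$$

If $U$ solves (18) on the unit ball with $\Xi$ replaced by $\lambda\Xi$, then $\lambda^2U(w/\lambda)$ solves (18) on the ball of radius $\lambda$. So we may work on the unit ball with $\lambda$ small.

For a Hölder function $f\in C^{0,1/2}$, solve $\Delta v=f$ with zero boundary values. Subtract from $v$ the harmonic part of its second-order Taylor polynomial at $0$, and call the result $\mathcal Pf$. The operator $\mathcal P:C^{0,1/2}\to C^{2,1/2}$ is bounded and commutes with $U(3)$. It satisfies $\Delta\mathcal Pf=f$, and the second-order Taylor polynomial of $\mathcal Pf$ is $f(0)|w|^2/12$.

Set $U=|w|^2+\mathcal Pf$. The left side of (18) is then a smooth map of $(\lambda,f)$ into $C^{0,1/2}$. At $(0,0)$ it equals 1, and its derivative in $f$ is $\frac14$ times the identity. The implicit function theorem gives a unique small solution for small $\lambda$. The equation is elliptic there, so the solution is analytic [16].

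At $w=0$, (18) reduces to $(1+f(0)/12)^3=1$, so $f(0)=0$. By uniqueness, $U$ is invariant under every unitary matrix that commutes with $\Xi$, including $-1$. Therefore $U=|w|^2+O(|w|^4)$.

The cubic part of $\mathcal K$ is thus $(z-\bar z)\,w^\dagger L_1w$. The only nonzero holomorphic Christoffel symbols at the origin are $\Gamma^a_{zb}=\Gamma^a_{bz}=(L_1)^a{}_b$. The holomorphic parts of $K_1$ and $K_2$ are $\partial_z$ and $i\partial_z+(\Xi w)\cdot\partial_w$. Hence

$$
\nabla K_1=L_1,\qquad \nabla K_2=\Xi+iL_1=L_2 ,
$$

which completes the construction.

We will use two standard facts:

1. On a Ricci-flat transverse space, a D0-brane solution has a Killing spinor for every parallel spinor. An M2-brane solution has two for every parallel spinor of the appropriate chirality [17].
2. Killing spinors invariant under an isometry survive reduction and T-duality along it. They are rescaled and multiplied by gamma matrices along the dualized directions [15].

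At $y=0$ the second operation commutes with the $SO(6)$ rotations of $y$. When three spatial directions are dualized, it also commutes with their $SO(3)$ rotations.

**Two supercharges.** Let $L_3\in su(3)$ commute with $L_1$ and $L_2$. Multiply the fourfold by $\mathbf R^{1,1}$, with coordinates $\tilde x_0$ and $X$. Let $K_3$ be $\partial_X$ plus the generator of $w\mapsto e^{sL_3}w$. It is a Killing vector, it commutes with $K_1$ and $K_2$, and $\nabla K_3=L_3$ at the origin. This is a seed satisfying (6) with $L_0=\tilde L=0$.

The completion (5) is T-dual, along $K_1,K_2,K_3$, to D0-branes on $\mathbf R\times CY_4$. The $K_i$ preserve the $SU(4)$ structure, so both real parallel spinors give Killing spinors of the completion.

Their limits at $r\to0$ are Poincaré supercharges that are singlets of $SU(3)$ and of $(z,w)\mapsto(e^{-3i\beta}z,e^{i\beta}w)$. The $SU(3)$ singlets are the $Q_{\zeta\chi}$ and their conjugates. The second condition selects one eigenspinor $\zeta$ of $\gamma^{12}$. To obtain the other eigenspinor, apply the construction to $(L_1,-L_2)$ and reverse $K_2$. This proves (D).

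**Four supercharges.** Apply the construction to the pair $(L_1,\pm\tilde L_1)$. Write the fourfold as $G^{ij}\theta_i\theta_j+g$ with $i,j=1,2$, and put $V=(\det G)^{1/2}$. Place M2-branes transverse to it, with the invariant harmonic function (7). This solution has four real Killing spinors, all invariant under $K_1$ and $K_2$.

Reduce along $K_2$ and T-dualize along $K_1$ [18]. In Einstein frame we obtain

$$
\begin{aligned}
ds^2&=Z^{-1/2}\Big(V^{1/2}(-dx_0^2+dx_2^2+dx_3^2)+V^{-3/2}dx_1^2\Big)+Z^{1/2}V^{1/2}g,\\
B&=dx^1\wedge A_1,\qquad C_2=\pm dx^1\wedge A_2,\qquad F_5=(1+*)\,dZ^{-1}\wedge d^4x .
\end{aligned}
$$

The axio-dilaton is the complex structure of $G$. The estimates of section 3 show that this is a completion of $(L_1,\tilde L_1)$. The four Killing spinors tend to the four $SU(3)$-singlet Poincaré supercharges, so it has $\mathcal N=1$ supersymmetry. This proves (E).

The commutator $[L_1,\tilde L_1]$ is invariant under $SL(2,\mathbf R)$. When it is nonzero, these couplings are not those of a dipole theory in any duality frame. We have not determined whether the necessary conditions of section 6 suffice when both operators are present along several directions.

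## 8 Generalization to the $(2,0)$ theory

The $(2,0)$ theory has an analogous deformation by a dimension-8 tensor operator, whose couplings $L^{\mu\nu}$ take values in $so(5)$. It underlies the discpole theories of [1,2,4]. *The components $L^{i5}=L_i$, $i=1,\dots,4$, can be four arbitrary $so(5)$ matrices.*

The argument of section 4, with $\hat F=0$, applies equally to a Riemannian nine-manifold with four commuting Killing vectors. Only the numerical coefficients and exponents of the conformal method change. It gives a Ricci-flat metric $G^{ij}\theta_i\theta_j+g$ satisfying the first three conditions in (6), with $\eta$ replaced by the Euclidean metric and $y\in\mathbf R^5$. Hadamard's solution is now $Z\propto r^{-3}(1+O(r^2))$.

We place D0-branes on this space, T-dualize four times, and lift the resulting D4-branes to eleven dimensions:

$$
ds^2=(\det M)^{-1/3}\Big[Z^{-1/3}\big(-dt^2+M_{ij}dx^idx^j+\det M\,dx_5^2\big)+Z^{2/3}g\Big].
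$$

In addition to the M5-brane flux, there is a potential $C_3=dx^i\wedge A_i\wedge dx^5$.

As $r\to0$ this solution approaches $AdS_7\times S^4$. The leading correction is $dx^i\wedge\alpha(L_i)\wedge dx^5$, of order $r$, and all others are $O(r^2)$. In the M5-brane throat $r$ scales as the square of the energy, so the leading correction is the dimension-8 deformation. We thus obtain exact infrared throats for discpole tensors whose components do not commute.
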